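\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{corx}[thmx]{Corollary}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\theoremstyle{definition}
\newtheorem{eg}[lem]{Example}
\theoremstyle{remark}
\newtheorem{rmk}[lem]{Remark}
\def\A{\mathbf A}\def\Q{\mathbf Q}\def\Z{\mathbf Z}\def\C{\mathbf C}\def\bD{\mathbf D}
\def\cB{\mathcal B}\def\cC{\mathcal C}\def\cD{\mathcal D}\def\cE{\mathcal E}
\def\cG{\mathcal G}\def\cH{\mathcal H}\def\cK{\mathcal K}\def\cL{\mathcal L}
\def\cM{\mathcal M}\def\cN{\mathcal N}\def\cO{\mathcal O}\def\cP{\mathcal P}
\def\cR{\mathcal R}\def\cS{\mathcal S}\def\cT{\mathcal T}
\def\de{\partial}\def\IC{\mathrm{IC}}\def\Gr{\mathrm{Gr}}
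\DeclareMathOperator{\ord}{ord}

\begin{document}

\title[Integer roots of Bernstein--Sato polynomials]{Integer roots of Bernstein--Sato polynomials on singular ambient varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dirks and Perlman found that, on a singular variety $X$, the microlocal Bernstein--Sato polynomial can be a proper divisor of the reduced $b$-function. They asked whether this happens on rational homology manifolds. We prove that it does not. For arbitrary $X$, we describe the defect through local cohomology, and give a sharp bound on the number of missing roots that is independent of the function. We show that the constant Hodge module loses no root other than $-1$ under microlocalization, and we determine when the $b$-function is $s+1$ on varieties with rational singularities. Finally, we show that minimal exponents on threefolds are dense in $[1,\infty)$, and that the strong monodromy conjecture does not extend to these $b$-functions.
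\end{abstract}

\maketitle

\section{Introduction}

For a function $f$ on a smooth complex variety, the Bernstein--Sato polynomial $b_f(s)$ always has the factor $s+1$. Saito \cite{Sai94} proved that the quotient $b_f(s)/(s+1)$ is the \emph{microlocal $b$-function}, which is attached to the vanishing cycles of $f$. Because of this identity, the minimal exponent can be computed from the ordinary functional equation and studied with microlocal tools.

Dirks \cite{Dir} defined a polynomial $b_{(X,f)}(s)$ on a singular variety $X$, using the lowest Hodge piece of the intersection cohomology $\cD$-module $\IC_X$. Dirks and Perlman \cite{DP} then introduced its microlocal version $\widetilde b_{(X,f)}(s)$, and discovered that Saito's identity fails. They showed that
\begin{equation}\label{e:DP}
b_{(X,f)}(s)=(s+1)(s+k_1)\cdots(s+k_m)\,\widetilde b_{(X,f)}(s)
\end{equation}
for distinct integers $k_i\geq 2$, and found examples with $m>0$ by computer. We call the $-k_i$ the \emph{extra roots}. They proposed to characterize the varieties with no extra roots, and asked whether rational homology manifolds are among them \cite[Question 3.8]{DP}.

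This paper explains where the extra roots come from. Let $X$ be an irreducible subvariety of codimension $c$ in a smooth variety $Y$. Let $f\in\cO_Y(Y)$ be nonzero and noninvertible on $X$, and put
\[
D=X\cap V(f),\qquad Q=\cH^c_X(\cO_Y)/\IC_X .
\]
We write $\ell$ for the length of a holonomic module and $\bD$ for duality. Our first result answers the question.

\begin{thmx}\label{A}
The number $m$ of extra roots satisfies
\[
m\leq \ell\bigl(\cH^0_f(Q)\bigr)\leq \ell\bigl(\cH^c_X(\cO_Y)\bigr)-1 .
\]
In particular, if $X$ is a rational homology manifold, then $\widetilde b_{(X,f)}(s)=b_{(X,f)}(s)/(s+1)$ for every $f$.
\end{thmx}

\noindent The bound is attained for every value of the length (Example \ref{eg:cA}). Saito's argument uses that $1\in\cO_X$ is killed by all vector fields, which has no analogue for $\IC_X$. We show instead that the defect vanishes in codimension one, and then apply a depth property of local cohomology.

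The polynomials $b_{(X,f)}(s)/(s+1)$ and $\widetilde b_{(X,f)}(s)$ are the minimal polynomials of $s$ on two holonomic modules, and the first module surjects onto the second. Let $\cE$ be the kernel (see \eqref{e:E}).

\begin{thmx}\label{B}
The module $\cE$ is the associated graded of a finite filtration, indexed by integers $k\geq2$, on a quotient of $\bD\cH^0_f(Q)$. The operator $s$ acts on the $k$-th graded piece by $-k$. If $X$ and $D$ have rational singularities, this quotient is all of $\bD\cH^0_f(Q)$.
\end{thmx}

\noindent The last assertion gives a converse to Theorem \ref{A}. For Gorenstein terminal threefolds it settles the characterization problem.

\begin{corx}\label{C}
Let $X\subseteq\A^n$ be a threefold with isolated compound Du Val singularities. Then $\widetilde b_{(X,f)}(s)=b_{(X,f)}(s)/(s+1)$ for every $f$ if and only if $X$ is a rational homology manifold.
\end{corx}

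The extra roots can be recovered microlocally by changing the module. Let $\beta_{(X,f)}(s)$ and $\widetilde\beta_{(X,f)}(s)$ be defined like $b_{(X,f)}(s)$ and $\widetilde b_{(X,f)}(s)$, with the constant Hodge module $\cH^0(\Q^H_X[\dim X])$ in place of $\IC_X^H$.

\begin{thmx}\label{D}\leavevmode
\begin{enumerate}
\item For every pair $(X,f)$, the quotient $\beta_{(X,f)}(s)/\widetilde\beta_{(X,f)}(s)$ is $1$ or $s+1$.
\item If $X\setminus D$ is a rational homology manifold, then $\beta_{(X,f)}(s)=b_{(X,f)}(s)$.
\item If in addition $X$ and $D$ have rational singularities, then $\widetilde\beta_{(X,f)}(s)=b_{(X,f)}(s)/(s+1)$.
\end{enumerate}
\end{thmx}

\noindent When $X$ is a local complete intersection, the roots of $\widetilde\beta_{(X,f)}(s)$ correspond to the monodromy eigenvalues on the reduced cohomology of the Milnor fibers (Corollary \ref{c:length}). The closest earlier work is that of Torrelli \cite{Tor02,Tor09} and Blanco \cite{Bla}, who study the $b$-function of the class $[1/g_1\cdots g_c]$ on a complete intersection $V(g_1,\dots,g_c)$ and its relation to the Gauss--Manin system.

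On a smooth variety, $b_f(s)=s+1$ exactly when $V(f)$ is smooth \cite{BM}. In contrast, $\widetilde b_{(X,f)}(s)=1$ can hold with $D$ singular, even when $X$ is a quadric cone \cite[Example 3.7]{DP}. The extra roots detect such singularities.

\begin{thmx}\label{E}
Assume that $X$ has rational singularities. Then $b_{(X,f)}(s)=s+1$ if and only if $\psi_f(\IC_X)\cong\IC_{D}$. If moreover $X$ is a local complete intersection and $X\setminus D$ is smooth, this holds if and only if $D$ is smooth.
\end{thmx}

Our last two results show how far the singular theory departs from the smooth one. The minimal exponent $\widetilde\alpha(X,f)$ is the negative of the largest root of $\widetilde b_{(X,f)}(s)$, and is $\infty$ if there is no root.

\begin{thmx}\label{F}
Let $g$ be a function with log canonical threshold $1$ on a smooth variety $W$, and write $b_g(s)=\prod_i(s+\alpha_i)$. For $N\geq1$, let $X_N=V(g-z^N)\subseteq W\times\A^1_z$. Then
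\[
b_{(X_N,z)}(s)=\prod_i\bigl(s+1+N(\alpha_i-1)\bigr).
\]
Every nonintegral rational number greater than $1$ is the minimal exponent of a function on a terminal hypersurface in $\A^4$.
\end{thmx}

\noindent Hence finite minimal exponents in dimension three are unbounded, and they fail the ascending chain condition in every open interval above $1$.

On affine space, the strong monodromy conjecture predicts that, for almost all primes, the real parts of the poles of Igusa's zeta function are roots of $b_f(s)$. A hypersurface with rational singularities has a canonical volume form $\omega$, which also generates the lowest Hodge piece of $\IC_X$. One may therefore ask the same for $b_{(X,f)}(s)$. This fails, even modulo $\Z$.

\begin{thmx}\label{G}
The hypersurface $X=V(xy-w^2+u^2(u+z))\subseteq\A^5$ has rational singularities, and $b_{(X,z)}(s)=s+1$. For every odd prime $p$, the function $\int_{X(\Z_p)}|z|^s|\omega|$ has a pole at $s=-7/2$.
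\end{thmx}

\noindent For other failures of the conjecture, on singular surfaces, see \cite{Rod,FV}. Theorem \ref{G} does not affect the conjecture on smooth varieties.

\begin{rmk}
We do not solve the characterization problem for all $X$. An eigenvalue of $s$ on $\cE$ may also be a root of $\widetilde b_{(X,f)}(s)$, and then it need not be visible in \eqref{e:DP}. Outside Corollary \ref{C}, our converse to Theorem \ref{A} concerns the modules and not their minimal polynomials.
\end{rmk}

\subsection*{Organization}
Section \ref{s:prelim} contains notation and background. In Section \ref{s:kernel} we compute the kernel of microlocalization and prove Theorem \ref{A}. Section \ref{s:rational} treats divisors with rational singularities, and completes the proofs of Theorems \ref{B}, \ref{D}, \ref{E} and Corollary \ref{C}. Theorems \ref{F} and \ref{G} are proved in Section \ref{s:explicit}.

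\section{Preliminaries}\label{s:prelim}

\subsection{The basic set-up}
We keep $X,Y,c,f,D,Q$ as above, and write $d_X=\dim X$ and $\cD=\cD_Y$. We call a $\cD$-module \emph{small} if it is supported on a closed subset of codimension at least two in $X$.

We use left $\cD$-modules and index Hodge filtrations as in \cite{DP}. For $Z\subseteq Y$ of pure codimension $e$, the first nonzero Hodge piece of $\IC_Z$ is $F_e$. After a twist by $\omega_Y$, which we suppress, it is the Grauert--Riemenschneider sheaf $\omega_Z^{\rm GR}$. This equals $\omega_Z$ when $Z$ has rational singularities. If $X=V(h)$ is a hypersurface with rational singularities, then
\begin{equation}\label{e:hyp}
F_1\IC_X=\cO_Y\cdot[1/h]\subseteq\cH^1_X(\cO_Y),
\end{equation}
see \cite[(7.2)]{DP}. The variety $X$ is a rational homology manifold exactly when $Q=0$ and $\cH^j_X(\cO_Y)=0$ for $j>c$. The second condition is automatic for local complete intersections.

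\subsection{Local cohomology and the constant Hodge module}
Let $\cC_X$ be the $\cD$-module underlying $\cH^0(\Q_X^H[d_X])$. It is dual to $\cH^c_X(\cO_Y)$, so there is an exact sequence
\begin{equation}\label{e:CIC}
0\to\bD Q\to\cC_X\to\IC_X\to0 .
\end{equation}
By \cite{Sai00}, the graded pieces of the de Rham complex of $\Q_X^H$ are, up to shift, the Du Bois complexes $\underline\Omega_X^p$. These vanish for $p>d_X$, and $\underline\Omega_X^{d_X}=\omega_X^{\rm GR}$. By strictness, $F_{c-1}\cC_X=0$ and $F_c\cC_X\cong\omega_X^{\rm GR}$. The surjection $F_c\cC_X\to F_c\IC_X$ is then a map of torsion-free sheaves of rank one, and so is an isomorphism. We denote this common sheaf by $\cS$.

Neither $\IC_X$ nor $\cC_X$ has a nonzero quotient supported on a proper closed subset of $X$, since their duals have no such submodule. In particular, both are generated by $\cS$.

\begin{lem}\label{l:depth}
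The module $\cH^1_f(\cH^c_X(\cO_Y))$ has no nonzero small submodule. The module $\cH^0_f(Q)$ embeds in $\cH^1_f(\IC_X)$, and its image contains every small submodule.
\end{lem}

\begin{proof}
The Grothendieck spectral sequence embeds $\cH^1_f(\cH^c_X(\cO_Y))$ in $\cH^{c+1}_D(\cO_Y)$. Let $Z\subseteq D$ have codimension at least $c+2$ in $Y$. Since $\cH^j_D(\cO_Y)=0$ for $j\leq c$, we have
\[
\cH^0_Z(\cH^{c+1}_D(\cO_Y))=\cH^{c+1}_Z(\cO_Y)=0 .
\]
This is the first claim. The second follows from it and the exact sequence
\[
0\to\cH^0_f(Q)\to\cH^1_f(\IC_X)\to\cH^1_f(\cH^c_X(\cO_Y)).\qedhere
\]
\end{proof}

\subsection{The V-filtration and the b-functions}
Let $\cM$ underlie a mixed Hodge module on $Y$. Its direct image by the graph of $f$ is the module
\[
\cB=\bigoplus_{j\geq0}\cM\de_t^j\delta,\qquad F_p\cB=\bigoplus_{j\geq0}F_{p-j-1}\cM\,\de_t^j\delta,
\]
over $\cR=\cD_{Y\times\A^1_t}$. The operator $\de_t$ is injective on $\cB$. With $s=-\de_tt$ we have
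\[
t\de_t=-(s+1),\qquad ts=(s+1)t,\qquad \de_ts=(s-1)\de_t .
\]
We use the following standard properties of the $V$-filtration \cite{Sai88,Sai90}.
\begin{enumerate}
\item[(V1)] Each $V^\lambda\cB$ is coherent over $V^0\cR=\cD\langle s,t\rangle$ and is exact in $\cM$. The module $\Gr_V^\lambda\cB$ is holonomic, and $s+\lambda$ is nilpotent on it. If $\cM$ is supported on $V(f)$, then $V^{>0}\cB=0$.
\item[(V2)] For $\lambda>0$, the map $t\colon F_pV^\lambda\cB\to F_pV^{\lambda+1}\cB$ is bijective. For $\lambda\neq0$, the map $\de_t\colon\Gr_V^{\lambda+1}\cB\to\Gr_V^\lambda\cB$ is bijective. For $\lambda<0$ it maps $F_p$ onto $F_{p+1}$.
\item[(V3)] The map $\de_t\colon\Gr_V^1\cB\to\Gr_V^0\cB$ underlies a morphism of mixed Hodge modules. Its kernel is $\bD\cH^1_f(\bD\cM)$ and its cokernel is $\bD\cH^0_f(\bD\cM)$. The kernel of $t\colon\Gr^0_V\cB\to\Gr^1_V\cB$ is $\cH^0_f(\cM)$.
\end{enumerate}
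The nearby cycles $\psi_f\cM$ and vanishing cycles $\varphi_f\cM$ are the sums of the $\Gr_V^\lambda\cB$ over $\lambda\in(0,1]$ and $\lambda\in[0,1)$, respectively.

From now on $\cM$ is $\IC_X$ or $\cC_X$. Put $G^k=V^k\cR\cdot\cS\delta$ and $\cN=G^0=\cD[s]\cdot\cS\delta$. Then
\[
G^1=t\cN,\qquad G^{-k}=\cN+\de_t\cN+\dots+\de_t^k\cN\quad(k\geq0).
\]
The corresponding filtration on $\cB[\de_t^{-1}]$ is $\widetilde G^k=\sum_{j\geq k}\de_t^{-j}\cN$. Set
\[
\cG=\cN/t\cN,\qquad \widetilde\cG=\widetilde G^0/\widetilde G^1 .
\]
For $\cM=\IC_X$, the minimal polynomials of $s$ on $\cG$ and $\widetilde\cG$ are $b_{(X,f)}(s)$ and $\widetilde b_{(X,f)}(s)$. For $\cM=\cC_X$ they are, by definition, $\beta_{(X,f)}(s)$ and $\widetilde\beta_{(X,f)}(s)$. Since $t=-\de_t^{-1}s$, there is a natural surjection $\cG\to\widetilde\cG$. The next lemma shows that all four polynomials exist and have negative rational roots.

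\begin{lem}\label{l:lattice}
The map $\de_t\colon\Gr_V^1\cB\to\Gr_V^0\cB$ is onto, and $V^\lambda\cB\subseteq\cN\subseteq V^{>0}\cB$ for $\lambda\gg0$.
\end{lem}

\begin{proof}
The first claim follows from (V3), because $\cM$ has no quotient supported on $D$. By strictness and (V2), we get $F_{c+1}\Gr^\lambda_V\cB=\de_tF_c\Gr_V^{\lambda+1}\cB=0$ for all $\lambda\leq0$. Hence $\cS\delta=F_{c+1}\cB$ lies in $V^{>0}\cB$, and so does $\cN$.

Since $\cS$ generates $\cM$, the filtration $G$ is exhaustive. By coherence, $V^1\cB\subseteq G^{-k}$ for some $k\geq0$. Then $V^{k+1}\cB=t^kV^1\cB\subseteq\cN$.
\end{proof}

\section{The kernel of microlocalization}\label{s:kernel}

\subsection{A filtration on invariant cycles}
Let $\cK$ be the kernel of $\cG\to\widetilde\cG$, and let
\[
\cP=\ker\bigl(\de_t\colon\Gr^1_V\cB\to\Gr^0_V\cB\bigr)\cong\bD\cH^1_f(\bD\cM).
\]
The last step of the following proof is a form of the description of $j_!$ by $\cD[s]$-modules due to Beilinson and Bernstein; see \cite{BB,Gin}.

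\begin{prop}\label{p:kernel}
There is a finite filtration $0=\cP_0\subseteq\cP_1\subseteq\cdots$ of $\cP$ by $\cD$-submodules, with union $\cP$, such that
\[
\cK\cong\bigoplus_{k\geq1}\cP_k/\cP_{k-1}
\]
and $s$ acts on the $k$-th summand by $-k$. If $\cM=\IC_X$, the first summand is the whole kernel of $s+1$ on $\cG$.
\end{prop}

\begin{proof}
For $k\geq1$ we have $G^{-k}=\cN+\de_tG^{1-k}$. Hence $\de_t\colon\Gr_G^{1-k}\cB\to\Gr_G^{-k}\cB$ is onto. Call its kernel $E_k$. The operator $s+1=-t\de_t$ kills $E_k$.

A section $u$ of $\cN$ lies in $\widetilde G^1$ if and only if $\de_t^ku\in G^{1-k}$ for some $k\geq1$. Thus $\cK$ is the union of the $\cD[s]$-modules
\[
\cK_k=\ker\bigl(\de_t^k\colon\cG\to\Gr_G^{-k}\cB\bigr).
\]
By the surjectivity above, $\de_t^{k-1}$ induces an isomorphism of $\cD$-modules $\cK_k/\cK_{k-1}\cong E_k$. Since $\de_t^{k-1}(s+k)=(s+1)\de_t^{k-1}$, the operator $s$ acts on $\cK_k/\cK_{k-1}$ by $-k$. As $s$ has a minimal polynomial on $\cG$, only finitely many of these quotients are nonzero. The eigenspace decomposition then gives $\cK\cong\bigoplus_kE_k$.

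Next put $C_k=G^{-k}/\de_tG^{1-k}$ for $k\geq0$. The natural map $C_{k-1}\to C_k$ is onto, with kernel
\[
(G^{1-k}\cap\de_tG^{1-k})/\de_tG^{2-k}.
\]
This kernel is isomorphic to $E_k$, because $\de_t$ is injective. Let $\cP_k=\ker(C_0\to C_k)$. Then $\cP_k/\cP_{k-1}\cong E_k$, and the union of the $\cP_k$ is the kernel of
\[
C_0=\cN/s\cN\longrightarrow\cB/\de_t\cB .
\]

We identify this kernel with $\cP$. By Lemma \ref{l:lattice}, a polynomial in $s$ with negative roots kills $V^{>0}\cB/\cN$, so $s$ is bijective on this quotient. Therefore
\[
\cN/s\cN\cong V^{>0}\cB/sV^{>0}\cB=V^{>0}\cB/\de_tV^{>1}\cB .
\]
The kernel in question is thus isomorphic to $\{u\in\cB\mid\de_tu\in V^{>0}\cB\}/V^{>1}\cB$. By (V2), each such $u$ lies in $V^1\cB$, so this quotient is $\cP$.

Finally, let $\cM=\IC_X$. Then $f$ is injective on $\cM$, so $t$ is injective on $\cB$. For $u\in\cN$, the condition $t\de_tu\in t\cN$ is therefore equivalent to $\de_tu\in\cN$. This says that $\ker(s+1)=\cK_1$.
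\end{proof}

For $\IC_X$, the statement about roots in the next corollary is \cite[Lemma 3.4]{DP}.

\begin{cor}\label{c:length}
We have $\ell(\cG)=\ell(\psi_f\cM)$. For $\lambda\in[0,1)$, the operator $s$ has an eigenvalue in $-\lambda+\Z$ on $\widetilde\cG$ if and only if $\Gr_V^\lambda\cB\neq0$.

In particular, let $X$ be a local complete intersection. Then the numbers $e^{2\pi i\gamma}$, for $\gamma$ a root of $\widetilde\beta_{(X,f)}(s)$, are the monodromy eigenvalues on the reduced cohomology of the Milnor fibers of $f$ at the points of $D$.
\end{cor}

\begin{proof}
For $\lambda\in(0,1]$, let $\ell_\lambda$ denote the total length of the generalized eigenspaces of $s$ with eigenvalue in $-\lambda+\Z$. The bijection $t\colon V^{>0}\cB/\cN\to V^{>1}\cB/t\cN$ preserves $\ell_\lambda$. Computing $\ell_\lambda(V^{>0}\cB/t\cN)$ in two ways gives
\[
\ell_\lambda(\cG)=\ell_\lambda(V^{>0}\cB/V^{>1}\cB)=\ell(\Gr_V^\lambda\cB).
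\]
By Proposition \ref{p:kernel}, this equals $\ell_\lambda(\widetilde\cG)$ when $\lambda<1$. For $\lambda=1$ we get $\ell_1(\widetilde\cG)=\ell(\Gr_V^1\cB)-\ell(\cP)=\ell(\Gr_V^0\cB)$.

If $X$ is a local complete intersection, then $\Q_X[d_X]$ is perverse and corresponds to $\cC_X$. The stalks of its vanishing cycles are the reduced cohomology groups of the Milnor fibers.
\end{proof}

\subsection{Vanishing of the defect in codimension one}

\begin{lem}\label{l:same}
If $Q$ is supported on $D$, then \eqref{e:CIC} identifies the modules $\cN$, and hence the modules $\cG$, attached to $\cC_X$ and to $\IC_X$.
\end{lem}

\begin{proof}
The map between the two modules $\cN$ is onto, since both are generated by $\cS\delta$. By Lemma \ref{l:lattice} and exactness of $V$, its kernel lies in the $V^{>0}$ part of the graph embedding of $\bD Q$. This part is zero by (V1).
\end{proof}

\begin{prop}\label{p:small}
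The module $\cP/\cP_1$ is small.
\end{prop}

\begin{proof}
All constructions commute with restriction to open subsets, so we may delete closed subsets of codimension at least two in $X$. By Proposition \ref{p:kernel}, it suffices to show that the eigenvalues of $s$ on $\cG$ then lie in $[-1,0)$.

The components of $\operatorname{Supp}Q$ not contained in $D$ meet $D$ in codimension at least two in $X$. After deleting these intersections, Lemma \ref{l:same} applies near $D$, where $\cG$ is supported. So we may take $\cM=\IC_X$. We may also assume that the normalization $X'$ of $X$ and the reduced preimage of $D$ in $X'$ are smooth.

Let $\nu\colon X'\to Y$ be the induced finite map, and let $\cB'$ and $\cN'$ be the modules attached to $f'=f\circ\nu$ on $X'$. Locally $f'$ is a unit times a power $z^a$ of a coordinate, whose $b$-function is $\prod_{j=1}^a(s+j/a)$. Hence the roots of $b_{f'}(s)$ lie in $[-1,0)$. We claim that $b_{f'}(s)$ kills $\cG$.

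Work over an affine open subset of $Y$, and pass to right modules in the variables of $X'$ and $Y$. We have $\IC_X=\nu_+\omega_{X'}$, and therefore
\[
\cB=\cB'\otimes_{\cD_{X'}}\cD_{X'\to Y},\qquad \cS\delta=\omega_{X'}\delta\otimes1 .
\]
Given $P\in\cD_{X'}$, write $P\cdot1=\sum_ia_i\otimes R_i$ in $\cD_{X'\to Y}=\cO_{X'}\otimes_{\cO_Y}\cD$. For $\eta\in\omega_{X'}$ we get
\[
(\eta\delta)P\otimes1=\sum_i(a_i\eta\delta\otimes1)R_i\in\cN .
\]
The map $u\mapsto u\otimes1$ commutes with $s$ and $t$, so it sends $\cN'$ into $\cN$. Applying it to the inclusion $b_{f'}(s)\,\omega_{X'}\delta\subseteq t\cN'$ gives $b_{f'}(s)\,\cS\delta\subseteq t\cN$. This proves the claim.
\end{proof}

\subsection{The number of extra roots}
For $\cM=\IC_X$, define
\begin{equation}\label{e:E}
\cE=\cK/\cK_1=\ker\bigl(\cG/\cK_1\to\widetilde\cG\bigr).
\end{equation}
By Proposition \ref{p:kernel}, $\cG/\cK_1\cong(s+1)\cG$. The minimal polynomial of $s$ on this module is $b_{(X,f)}(s)/(s+1)$.

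\begin{proof}[Proof of Theorem \ref{A} and of the first part of Theorem \ref{B}]
Proposition \ref{p:kernel} gives $\cE\cong\bigoplus_{k\geq2}\cP_k/\cP_{k-1}$. By Proposition \ref{p:small}, the dual of $\cP/\cP_1$ is a small submodule of $\cH^1_f(\IC_X)$. By Lemma \ref{l:depth} it lies in $\cH^0_f(Q)$. Dualizing, the quotient map factors as a composition of surjections
\begin{equation}\label{e:factor}
\cP\longrightarrow\bD\cH^0_f(Q)\longrightarrow\cP/\cP_1 .
\end{equation}
This is the first part of Theorem \ref{B}.

It follows that $s$ is semisimple on $\cE$, with at most $\ell(\cH^0_f(Q))$ eigenvalues. The polynomial $b_{(X,f)}(s)/(s+1)$ divides the product of $\widetilde b_{(X,f)}(s)$ and the minimal polynomial of $s$ on $\cE$. Hence
\[
m\leq\ell(\cH^0_f(Q))\leq\ell(Q)=\ell(\cH^c_X(\cO_Y))-1 .
\]
On a rational homology manifold $Q=0$, so $m=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{D}(1) and (2)]
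For $\cM=\cC_X$, the dual of $\cP$ is $\cH^1_f(\cH^c_X(\cO_Y))$. By Lemma \ref{l:depth}, $\cP$ has no nonzero small quotient. Thus $\cP=\cP_1$ by Proposition \ref{p:small}, and $s+1$ kills $\cK$. This proves (1). Part (2) follows from Lemma \ref{l:same}.
\end{proof}

\section{Divisors with rational singularities}\label{s:rational}

In this section $\cM=\IC_X$ unless stated otherwise. We use two results of Dirks and Perlman \cite[Theorem 5.6 and Lemma 5.2]{DP}. If $X$ has rational singularities, then $D$ has rational singularities exactly when $\widetilde\alpha(X,f)>1$. Moreover, $\widetilde\alpha(X,f)\geq1$ is equivalent to $\cS\delta\subseteq V^1\cB$.

\subsection{The root $-1$}

\begin{prop}\label{p:one}
Assume that $X$ and $D$ have rational singularities. Then the generalized $(-1)$-eigenspace of $s$ on $\cG$ is isomorphic to the smallest submodule $\cT\subseteq\Gr^1_V\cB$ whose quotient is supported on $D_{\rm sing}$. It has no nonzero small quotient, and it equals $\cK_1\cong\cP_1$.
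\end{prop}

\begin{proof}
Write $\Psi=\Gr_V^1\cB$ and $Z=D_{\rm sing}$. Along $D\setminus Z$ both $X$ and $f$ are smooth, so $\Psi$ agrees there with $\IC_D$ as a Hodge module. The module $\cT$ is the kernel of $\Psi\to\cH^0(i_{Z*}i_Z^*\Psi)$, and so it underlies a mixed Hodge submodule. It has no nonzero quotient supported on $Z$. Hence it has no nonzero small quotient, and it surjects onto $\IC_D$.

We first show that $F_{c+1}\Psi\subseteq\cT$. Since $F_{c+1}\cB=\cS\delta\subseteq V^1\cB$, property (V2) and adjunction give
\[
F_{c+1}\Psi=\cS/f\cS\cong\omega_X/f\omega_X\cong\omega_D .
\]
The subsheaf $F_{c+1}\cT$ is therefore torsion-free of rank one on $D$. By strictness it surjects onto $F_{c+1}\IC_D=\omega_D^{\rm GR}=\omega_D$. So it is isomorphic to $\omega_D$, and in particular it is reflexive. It agrees with $F_{c+1}\Psi$ outside $Z$, which has codimension at least two in the normal variety $D$. Hence $F_{c+1}\cT=F_{c+1}\Psi$.

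Since $\cN\subseteq V^1\cB$ and $t\cN\subseteq V^2\cB$, the generalized $(-1)$-eigenspace of $\cG$ is $\cN/(\cN\cap V^{>1}\cB)$. This is the $\cD[s]$-submodule of $\Psi$ generated by $F_{c+1}\Psi$. It lies in $\cT$, because $\cT$ is stable under all endomorphisms of $\Psi$. It agrees with $\Psi$ outside $Z$, so it equals $\cT$.

Finally, the image of this eigenspace in $\widetilde\cG$ vanishes outside $Z$, by Corollary \ref{c:length}. It is thus a small quotient of $\cT$, and so it is zero. The eigenspace is therefore contained in $\cK$, and equals $\cK_1$ by Proposition \ref{p:kernel}.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{B}]
As $X$ is normal, $Q$ is small. By Proposition \ref{p:one}, the first map in \eqref{e:factor} vanishes on $\cP_1$. Hence the second map is an isomorphism.
\end{proof}

\begin{proof}[Proof of Theorem \ref{D}(3)]
By Lemma \ref{l:same}, $\cC_X$ and $\IC_X$ have the same module $\cG$. By Proposition \ref{p:one}, $-1$ is a simple root of $b_{(X,f)}(s)$. In the module $\widetilde\cG$ attached to $\cC_X$, the generalized $(-1)$-eigenspace is a quotient of $\cT$ supported on $D_{\rm sing}$, so it is zero. Thus $\widetilde\beta_{(X,f)}(-1)\neq0$, and parts (1) and (2) give the result.
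\end{proof}

\subsection{The b-function $s+1$}
For $\cM=\IC_X$, the map $t\colon\Gr_V^0\cB\to\Gr_V^1\cB$ is injective, and $\de_t$ is onto in the other direction. Hence
\begin{equation}\label{e:image}
\Gr_V^0\cB\cong(s+1)\Gr_V^1\cB .
\end{equation}

\begin{proof}[Proof of Theorem \ref{E}]
Suppose that $\psi_f\cM\cong\IC_D$. At a general point of each component of $D$, the variety $X$ is smooth, and the rank of $\psi_f\cM$ is the multiplicity of $f$. So $D$ is generically reduced, and the monodromy is generically trivial. An endomorphism of $\IC_D$ is determined on a dense open subset, so the monodromy is trivial. By \eqref{e:image} we get $\varphi_f\cM=0$, and thus $\widetilde\cG=0$. Also $\cP=\IC_D$ has no nonzero small quotient, so $\cE=0$. Therefore $b_{(X,f)}(s)=s+1$.

Conversely, suppose that $b_{(X,f)}(s)=s+1$. Then $\widetilde b_{(X,f)}(s)=1$, so $D$ has rational singularities. Proposition \ref{p:one} gives $\cG\cong\cT\subseteq\psi_f\cM$. These modules have the same length by Corollary \ref{c:length}, so $\psi_f\cM=\cT$. It follows that $\psi_f\cM$ has no quotient supported on $D_{\rm sing}$. Being self-dual, it has no such submodule either. Hence it is $\IC_D$.

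Now let $X$ be a local complete intersection with $X\setminus D$ smooth. If $D$ is smooth, then so is $X$, and $b_{(X,f)}(s)=s+1$. Assume conversely that $b_{(X,f)}(s)=s+1$. By Theorem \ref{D}(3) and Corollary \ref{c:length}, we have $\varphi_f\Q_X=0$.

Suppose that $D$ is singular. In an affine chart, cut by general hyperplanes until the singular locus of $D$ is finite and nonempty. These hyperplanes are transverse to a Whitney stratification of $(X,D)$, so restriction to them commutes with vanishing cycles. We obtain a smoothing of an isolated complete intersection singularity with Milnor number zero. Its dimension is at least two, since $D$ is normal. But the Milnor number of such a singularity is at least its Tjurina number \cite{LS}, which is positive. This is a contradiction.
\end{proof}

\subsection{Compound Du Val threefolds}

\begin{lem}\label{l:duval}
Suppose that $d_X=3$, that $X\setminus D$ is smooth, and that $D$ has Du Val singularities. Then $\widetilde b_{(X,f)}(s)$ has no integer root.
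\end{lem}

\begin{proof}
The threefold $X$ has hypersurface singularities. There is thus an exact sequence of perverse sheaves
\begin{equation}\label{e:duval}
0\to\Q_D[2]\to\psi_f(\Q_X[3])\to\varphi_f(\Q_X[3])\to0 .
\end{equation}
Its middle term corresponds to $\psi_f\IC_X$, since $X\setminus D$ is smooth. The first term is the intersection complex of $D$, with trivial monodromy. The last term is supported at points. Its monodromy has finite order, since it preserves the definite Milnor lattices.

The logarithm of the unipotent part of the monodromy therefore factors through a map from a skyscraper sheaf to the intersection complex of $D$. So it is zero. We conclude by \eqref{e:image} and Corollary \ref{c:length}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C}]
One direction is Theorem \ref{A}. For the other we may assume that $X$ is singular. Let $f$ be a general linear combination of generators of the ideal of the finite set $X_{\rm sing}$. Then $D$ has Du Val singularities and $X\setminus D$ is smooth.

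If $b_{(X,f)}(s)/(s+1)=\widetilde b_{(X,f)}(s)$, then this polynomial has no integer root by Lemma \ref{l:duval}. Hence $\cE=0$. Theorem \ref{B} gives $Q=\cH^0_f(Q)=0$. Since $X$ is a local complete intersection, it is a rational homology manifold.
\end{proof}

\section{Base change and the monodromy conjecture}\label{s:explicit}

When $f$ is a coordinate, the graph embedding can be omitted.

\begin{lem}\label{l:coord}
Let $Y=W\times\A^1_z$ and $f=z$, and suppose that $\cS=\cO_Y\mu$. Put $\cL=\cD_W\langle z,z\de_z\rangle\mu$. Then $b_{(X,z)}(s)$ is the minimal polynomial of $-\de_zz$ on $\cL/z\cL$.
\end{lem}

\begin{proof}
Replace the coordinates $(z,t)$ by $(z',t)$, where $z'=z-t$. Then $\cB=\bigoplus_j\de_{z'}^j\cM$, with $t$ acting on $\cM$ as $z$. The filtration $V^\bullet\cR$ is unchanged, and $s$ changes by an element of $V^1\cR$. Hence $\cG=\bigoplus_j\de_{z'}^j(\cL/z\cL)$, with $s$ acting by $-\de_zz$.
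\end{proof}

\subsection{Cyclic base change}

\begin{proof}[Proof of Theorem \ref{F}]
Since $V(g)$ is reduced, $X_N$ is irreducible. By the Thom--Sebastiani formula on smooth varieties \cite{Sai94}, the minimal exponent of $g-z^N$ along $D$ is at least $1+1/N$. So $X_N$ has rational singularities near $D$ \cite{Sai93}. As $\cG$ is supported on $D$, by \eqref{e:hyp} we may compute with $\mu=[1/(g-z^N)]$.

Let $\cB_g=\cH^1_{g-u}(\cO_{W\times\A^1_u})$ be the graph embedding of $\cO_W$. Let $\cN_g$ be its submodule generated by $[1/(g-u)]$ over $\cD_W\langle u,u\de_u\rangle$. Flat base change along $u=z^N$ gives
\[
\cH^1_{X_N}(\cO_Y)=\C[z]\otimes_{\C[u]}\cB_g,\qquad z\de_z(z^j\otimes v)=z^j\otimes(j+Nu\de_u)v .
\]
Thus $\cL=\C[z]\otimes_{\C[u]}\cN_g$, and $\cL/z\cL=\cN_g/u\cN_g$. On this quotient $z\de_z=Nu\de_u$. Equivalently, $s+1=N(s_g+1)$, where $s_g=-\de_uu$ has minimal polynomial $b_g$. The formula follows from Lemma \ref{l:coord}. The claim about minimal exponents is proved in the next example.
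\end{proof}

\begin{eg}\label{eg:cA}
Let $g=xy+w^h$ with $h\geq2$, so that $b_g(s)=\prod_{j=0}^{h-1}(s+1+j/h)$. The threefold $X=V(xy+w^h-z^N)$ is terminal. The formula just proved, together with \eqref{e:DP} and Lemma \ref{l:duval}, gives
\[
b_{(X,z)}(s)=\prod_{j=0}^{h-1}\Bigl(s+1+\frac{jN}{h}\Bigr),\qquad
\widetilde b_{(X,z)}(s)=\prod_{\substack{0<j<h\\ h\nmid jN}}\Bigl(s+1+\frac{jN}{h}\Bigr).
\]
\begin{enumerate}
\item If $h$ and $N$ are coprime, then $\widetilde\alpha(X,z)=1+N/h$. Every nonintegral rational number greater than $1$ has this form.
\item If $N=h$, then $b_{(X,z)}(s)=(s+1)(s+2)\cdots(s+h)$ and $\widetilde b_{(X,z)}(s)=1$. By \eqref{e:duval} and Corollary \ref{c:length}, $\cG$ has length $h$, so each of its eigenspaces has length one. Theorem \ref{B} gives $\ell(Q)=\ell(\cE)=h-1$. Both inequalities in Theorem \ref{A} are therefore equalities.
\end{enumerate}
\end{eg}

\begin{eg}
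Let $g$ be a sum of five squares and let $N=2$. Then $b_g(s)=(s+1)(s+5/2)$, and Theorem \ref{F} gives $b_{(X,z)}(s)=(s+1)(s+4)$. This agrees with the computer calculation in \cite[Example 3.7(1)]{DP}.
\end{eg}

\begin{rmk}
In \cite[\S5.3]{DP}, $\widetilde\alpha(X,f)$ is identified with the least $\lambda$ such that $\Gr^F_{c+1}\Gr_V^\lambda(\cB[\de_t^{-1}])\neq0$. These two numbers can differ. Take $h=2$ and $N$ odd in Example \ref{eg:cA}. The vanishing cycles form a Hodge structure of rank one and weight two, with monodromy $-1$, for every such $N$. So the least $\lambda$ is $3/2$, as it is for $N=1$, whereas $\widetilde\alpha(X,z)=1+N/2$. The reason is that $F_{c+1}(\cB[\de_t^{-1}])$ also involves the higher Hodge pieces of $\IC_X$. We have not used that identification, or the Thom--Sebastiani formula derived from it.
\end{rmk}

\subsection{A pole that is not a root}

\begin{proof}[Proof of Theorem \ref{G}]
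Put $v=u+z$ and $H=xy-w^2+u^2v$. By Thom--Sebastiani, $H$ has minimal exponent $2$. So $X$ has rational singularities, and $\cS$ is generated by $\mu=[1/H]$.

\smallskip
\noindent\emph{Step 1: the $b$-function.} All derivatives are taken in the coordinates $(x,y,w,u,z)$. Let $R$ be the algebra generated by these coordinates and $\de_x,\de_y,\de_w,\de_u$. Set
\[
\xi=\de_u-\de_z,\qquad e=\xi\mu=[-2uv/H^2],\qquad \theta=-2-x\de_x-y\de_y-w\de_w .
\]
Direct differentiation gives
\begin{gather*}
xe=2uv\,\de_y\mu,\qquad ye=2uv\,\de_x\mu,\qquad we=-uv\,\de_w\mu,\\
ve=\bigl(v\de_u-\tfrac12\theta\bigr)\mu,\qquad \xi e=v(\de_w^2-4\de_x\de_y)\mu .
\end{gather*}
The operator $\xi$ commutes with $v$, $\de_u$ and $\theta$. Applying it to the fourth identity yields
\[
v\,\xi e=\bigl(v\de_u-\tfrac12\theta\bigr)e .
\]
We read this modulo $R\mu$. The left side vanishes by the fifth identity. Since $x,y,w,v$ kill the class of $e$, we have $v\de_ue\equiv-e$ and $\theta e\equiv e$. Hence $\frac32e\in R\mu$.

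It follows that $\de_z\mu=\de_u\mu-e$ lies in $R\mu$, so $z\de_z\mu\in z\cL$. By Lemma \ref{l:coord}, $b_{(X,z)}(s)$ divides $s+1$. It equals $s+1$ by \eqref{e:DP}.

\smallskip
\noindent\emph{Step 2: reduction to two variables.} Let $Z(s)$ be the integral in the statement. Up to sign, $\omega=x^{-1}dx\wedge dw\wedge du\wedge dv$. For $a\in\Z_p\setminus\{0\}$, the set $\{xy=a\}\subseteq\Z_p^2$ has volume $(1-p^{-1})(1+\ord a)$ with respect to $|dx/x|$. Therefore
\[
Z(s)=(1-p^{-1})\int_{\Z_p^3}\bigl(1+\ord(w^2-u^2v)\bigr)\,|v-u|^s\,dw\,du\,dv .
\]
Define $J(a)=2-(p-1)\int_{\Z_p}\ord(w^2-a)\,dw$. Its value is $0$ at square units, $2$ at nonsquare units, and $1+p^{-1}$ at elements of valuation one. Substituting $pw$ for $w$ gives $J(p^2a)=p^{-1}J(a)$. Thus $J(u^2v)=|u|J(v)$, and
\[
Z(s)=\frac{p+1}{p}\int_{\Z_p}|z|^s\,dz-\frac1p\int_{\Z_p^2}|u|\,J(v)\,|v-u|^s\,du\,dv .
\]
The first term is holomorphic at $s=-7/2$.

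In the second term we may multiply $(u,v)$ by a nonsquare unit $\epsilon$ and average. This replaces $J(v)$ by
\[
\tfrac12\bigl(J(v)+J(\epsilon v)\bigr)=\kappa|v|^{1/2}+(1-\kappa)|v|^{\sigma},
\]
where $\sigma=\frac12+\frac{\pi i}{\log p}$ and $\kappa=\frac12(1+p^{1/2}+p^{-1/2})$. Indeed, both sides agree in valuations $0$ and $1$, and both are divided by $p$ when $v$ is multiplied by $p^2$.

\smallskip
\noindent\emph{Step 3: the pole.} Summing over residue classes modulo $p$, and using homogeneity for the class of the origin, we get
\[
\int_{\Z_p^2}|u|^{s_1}|v|^{s_2}|v-u|^{s_3}\,du\,dv
=\frac{(p-1)p^{-2}}{1-p^{-2-s_1-s_2-s_3}}\Bigl(p-2+\sum_{i=1}^3\frac{p-1}{a_i-1}\Bigr),
\]
where $a_i=p^{1+s_i}$. For $(s_1,s_2,s_3)=(1,\sigma,s)$ this is holomorphic at $s=-7/2$.

For $(s_1,s_2,s_3)=(1,\frac12,s)$, the first denominator vanishes at $s=-7/2$. There $(a_1,a_2,a_3)=(p^2,p^{3/2},p^{-5/2})$. Since $a_1a_2a_3=p$, clearing denominators shows that
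\[
p-2+\sum_{i=1}^3\frac{p-1}{a_i-1}=\frac1p\prod_{i=1}^3\frac{p-a_i}{a_i-1}\neq0 .
\]
As $\kappa\neq0$, the function $Z(s)$ has a pole at $s=-7/2$.
\end{proof}

\end{document}
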